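\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}

\title{An Elementary Proof of Stanley's Conjecture on the
Leading Ehrhart Coefficients of the Birkhoff Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write the Ehrhart polynomial of the $n\times n$ Birkhoff polytope as
$\sum_k c(n,k)r^{(n-1)^2-k}$. Stanley conjectured, and Liu and Tang
recently proved, that $c(n,k)/c(n,0)\sim n^{3k}/(2^kk!)$ for fixed $k$.
We give a short self-contained proof, with relative error $O(1/n)$,
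that uses neither asymptotic enumeration nor complex analysis.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $n\ge2$, and call the row and column sums of a matrix its
\emph{line sums}. The \emph{Birkhoff polytope} $B_n$ consists of the
$n\times n$ matrices with nonnegative real entries and all line sums $1$.
The number $H_n(r)$ of integer matrices in $rB_n$, known as
\emph{semimagic squares}, is a polynomial in $r$ by Ehrhart's theorem.
Its degree is $d=(n-1)^2$, and we write
\[
 H_n(r)=\sum_{k=0}^{d}c(n,k)r^{d-k}.
\]
The leading coefficient $c(n,0)$ is the relative volume of $B_n$.

For small $n$, these polynomials have been computed by Beck and
Pixton~\cite{BP} and by Jiang, Xin, Zhang, and Zhong~\cite{JXZZ}.
Exact formulas for all the coefficients are due to De Loera, Liu, and
Yoshida~\cite{DLY}, and the asymptotics of the volume to Canfield and
McKay~\cite{CMV}. In~\cite[Exercise~4.54]{EC}, Stanley gives the identity
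$c(n,1)/c(n,0)=nd/2$, proved by Osserman and F.~Liu, and conjectures
that $c(n,k)/c(n,0)\sim n^{3k}/(2^kk!)$ for each fixed $k$.

J.~Liu and Tang~\cite{LT} proved the conjecture. They obtain the size of
$H_n(qn^3)$ from the Canfield--McKay asymptotic enumeration of integer
matrices~\cite{CM}. They then pass from values to coefficients by means of
the nonnegativity of the $h^*$-vector, Ehrhart--Macdonald reciprocity,
and Vitali's theorem. We use none of these results, and we also obtain
an error term.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be a fixed integer. Then, as $n\to\infty$,
\[
 \frac{c(n,k)}{c(n,0)}=\frac{n^{3k}}{2^kk!}\bigl(1+O_k(1/n)\bigr).
\]
\end{theorem}

The proof never estimates $H_n(r)$ or the volume of $B_n$. Splitting a real
matrix into its integer and fractional parts expresses $c(n,k)$ exactly
through the volumes of faces of codimension $k$, and a crude comparison
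of these volumes with $c(n,0)$ is enough. Section~\ref{sec:functional}
sets up this comparison, and Section~\ref{sec:main-proof} deduces the theorem.

The link between lattice points and volumes that we use is classical.
Lemma~\ref{lem:rounding} is a truncated form of the box spline identity of
Dahmen and Micchelli~\cite{DM}. Inverting it gives the Todd operator
formula of Khovanskii and Pukhlikov~\cite{KP}; see De Concini, Procesi, and
Vergne~\cite{DPV} and Lenz~\cite{Lenz}. Removing repeated factors by
linear relations is familiar from toric geometry~\cite[Chapter~5]{F}, and
the factorization of the Todd series in Section~\ref{sec:main-proof} is
also standard. Our contribution is the observation that these ideas,
together with the bound \eqref{eq:bound}, settle the conjecture.
Everything we need from them is proved below.

\section{An auxiliary linear functional}\label{sec:functional}

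Throughout this section, $k\ge1$ and $n>2k$ are fixed. We denote the cells
of an $n\times n$ matrix by $p=(i,j)$, and sets of cells by $S$.
A \emph{cross} is the union of one row and one column. We repeatedly use
two facts.
\begin{itemize}
\item Any set of fewer than $n$ cells is disjoint from some cross.
\item In a matrix with prescribed line sums, the $d$ entries off a cross
can be chosen arbitrarily. The other entries are then integer linear
combinations of these and the line sums.
\end{itemize}
For $|S|<n$, choose a cross disjoint from $S$, and call the $d-|S|$ entries
outside both the cross and $S$ \emph{free}. They are coordinates for the
matrices that vanish on $S$ and have given line sums. Another cross gives
a unimodular change of coordinates, since both the change and its inverse
have integer coefficients. Let $v_S\ge0$ be the $(d-|S|)$-dimensional
volume, in these coordinates, of the face
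\[
 F_S=\{X\in B_n: X_p=0\text{ for all }p\in S\}.
\]
It does not depend on the cross, and $v_\varnothing=c(n,0)>0$.

\subsection{Differences of lattice point counts}

Let $x_1,\dots,x_n,y_1,\dots,y_n$ be indeterminates, put $z_{ij}=x_iy_j$,
and let $\mathcal A$ be the real algebra generated by the $z_p^{\pm1}$.
If a real matrix $M$ has integer row sums $a_i$ and integer column sums
$b_j$, put $z^M=\prod_i x_i^{a_i}\prod_j y_j^{b_j}$. Some integer matrix has
the same line sums as $M$, so $z^M\in\mathcal A$, and the distinct
monomials $z^M$ form a basis of $\mathcal A$.

Define $L_S(z^M)$ to be the following function of the positive integer $r$:
it counts the nonnegative integer matrices $X$ that vanish on $S$ and for
which $X+M$ has all line sums $r$. Extend $L_S$ linearly to $\mathcal A$,
and write $L=L_\varnothing$. Thus $L(1)=H_n(r)$. Multiplying a monomial by
$z_p$ has the same effect on the count as requiring $X_p\ge1$, so
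inclusion--exclusion gives
\begin{equation}\label{eq:incl-excl}
 L_S(f)=L\Bigl(f\prod_{p\in S}(1-z_p)\Bigr)\qquad(f\in\mathcal A).
\end{equation}
We write $\equiv$ between two functions of $r$ whose difference is
$O(r^{d-k-1})$ as $r\to\infty$. Let $I$ be the ideal of $\mathcal A$
generated by all the $1-z_p$.

\begin{lemma}\label{lem:vanishing}
If $f\in I^{k+1}$, then $L(f)\equiv0$.
\end{lemma}

\begin{proof}
Since $z_{ij}=z_{ij'}z_{i'j}/z_{i'j'}$, the ideal $I$ is already generated
by the $1-z_p$ with $p$ in any one cross. By induction on $m\le n$, the ideal
$I^m$ is generated by the products $\prod_{p\in S}(1-z_p)$ with $|S|=m$:
for the inductive step, multiply such a product by the generators from a
cross disjoint from $S$. By \eqref{eq:incl-excl}, it remains to show that
$L_S(z^M)\equiv0$ when $|S|=k+1$. This holds because each of the $d-k-1$
free entries takes $O(r)$ values.
\end{proof}

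Hence $L$ is well defined, up to $\equiv$, on $R=\mathcal A/I^{k+1}$.
In $R$, a power series in elements of $I$ is a finite sum, so we may set
\[
 D_p=-\log z_p=\sum_{m=1}^k\frac{(1-z_p)^m}{m},\qquad
 D_S=\prod_{p\in S}D_p,\qquad \Delta=\frac1n\sum_pD_p.
\]
Any product of $k+1$ of the $D_p$ is zero. Taking logarithms in
$z_{ij}=z_{ij'}z_{i'j}/z_{i'j'}$ gives
\begin{equation}\label{eq:rectangle}
 D_{ij}=D_{ij'}+D_{i'j}-D_{i'j'}.
\end{equation}
With $i',j'$ fixed, this writes $D_{ij}$ as a function of $i$ plus a function
of $j$. Therefore $\sum_pM_pD_p$ depends only on the line sums of the real
matrix $M$. It follows that
\begin{equation}\label{eq:linear}
 z^M=\exp\Bigl(-\sum_pM_pD_p\Bigr)
 \qquad\text{and}\qquad
 \Delta=\sum_{p\in\pi}D_p,
\end{equation}
where $M$ is any real matrix with integer line sums and $\pi$ is the support
of any permutation matrix.

\subsection{Volumes of faces}

Put
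\[
 \beta(s)=\int_0^1e^{-us}\,du=\frac{1-e^{-s}}{s},
 \qquad Q=\prod_p\beta(D_p)\in R.
\]

\begin{lemma}\label{lem:rounding}
If $|S|\le k$, then $L(QD_S)\equiv v_Sr^{d-|S|}$.
\end{lemma}

\begin{proof}
Consider the matrices $U$ that have entries in $[0,1)$, vanish on $S$, and
have integer line sums. Such a matrix is determined by its free entries,
which are arbitrary in $[0,1)$. Choose these independently and uniformly.
The law of $U$ does not depend on the cross, because a unimodular map
preserves the uniform measure modulo $1$. Since $|S|+k<n$, any $k$ cells
outside $S$ are free for a suitable cross. Thus any $k$ entries of $U$
outside $S$ are independent and uniform.

The fractional part of a point of $rF_S$ is such a matrix $U$, and exactly
$L_S(z^U)$ points of $rF_S$ have fractional part $U$. Cutting the space of
free coordinates into unit cubes, we obtain
\[
 v_Sr^{d-|S|}=\E\,L_S(z^U)=L\Bigl(\E(z^U)\prod_{p\in S}(1-z_p)\Bigr).
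\]
Here $z^U$ takes finitely many values, and we have used
\eqref{eq:incl-excl}. In $R$, the element
$z^U=\exp(-\sum_{p\notin S}U_pD_p)$ is a polynomial of degree at most $k$ in
the entries of $U$. Its expectation is therefore the same as if all entries
outside $S$ were independent, namely $\prod_{p\notin S}\beta(D_p)$.
Since $1-z_p=D_p\beta(D_p)$, the last argument of $L$ equals $QD_S$ in $R$.
\end{proof}

By a \emph{form} we mean a homogeneous polynomial in the $D_p$.

\begin{lemma}\label{lem:gamma}
For each form $f$ of degree $j\le k$, there is a unique number $\gamma(f)$,
linear in $f$, such that $L(Qf)\equiv\gamma(f)r^{d-j}$. It satisfies
\begin{align}
 \gamma(\Delta^mf)&=m!\binom{d-j}{m}\gamma(f)
   &&\text{if }0\le m\le k-j,\label{eq:shift}\\
 |\gamma(f)|&\le3^jn^{2j-1}c(n,0)
   &&\text{if $f=D_{p_1}\cdots D_{p_j}$ and $j\ge1$.}\label{eq:bound}
\end{align}
\end{lemma}

\begin{proof}
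Suppose that $|S|<k$, and choose row $i'$ and column $j'$ disjoint from $S$.
Then \eqref{eq:rectangle} writes any product $D_SD_p$ as a sum of three terms
$\pm D_{S'}$ with $|S'|=|S|+1$. By induction, $D_{p_1}\cdots D_{p_j}$ is a sum
of $3^j$ terms $\pm D_S$ with $|S|=j$. Lemma~\ref{lem:rounding} now shows that
$\gamma$ exists and that $\gamma(D_S)=v_S$. Uniqueness, and hence linearity,
holds because $j\le k$.

Let $M$ be minus the identity matrix. Then $z^M=\exp\Delta$ by
\eqref{eq:linear}, and multiplying the argument of $L$ by $z^M$ replaces $r$
by $r+1$. Hence
\[
 \gamma(f)(r+1)^{d-j}\equiv L(Qf\exp\Delta)
 \equiv\sum_{m=0}^{k-j}\frac{\gamma(\Delta^mf)}{m!}\,r^{d-j-m}.
\]
Comparing coefficients gives \eqref{eq:shift}.

For \eqref{eq:bound}, it suffices to show that $v_S\le d^{|S|}c(n,0)/n$
whenever $1\le|S|\le k$. Let $|S|<k$, and let $\pi$ be the support of a
permutation matrix that vanishes on $S$. Taking $m=1$ and $f=D_S$ in
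\eqref{eq:shift}, and using \eqref{eq:linear}, we get
\begin{equation}\label{eq:pyramid}
 \sum_{p\in\pi}v_{S\cup\{p\}}=(d-|S|)\,v_S.
\end{equation}
For $S=\varnothing$, the $n$ terms are equal by symmetry, so
$v_{\{p\}}=d\,c(n,0)/n$. In general, every $p\notin S$ lies in some such $\pi$.
Indeed, deleting the row and column of $p$ leaves $n-1$ disjoint cyclic
diagonals, and one of them misses $S$. Thus \eqref{eq:pyramid} gives
$v_{S\cup\{p\}}\le d\,v_S$, and the claim follows by induction on $|S|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ is trivial, so let $k\ge1$ and $n>2k$. Write
\[
 \frac1{\beta(s)}=e^{s/2}g(s),\qquad
 g(s)=\frac{s/2}{\sinh(s/2)}=1-\frac{s^2}{24}+\cdots,
\]
and let $G_j$ be the part of degree $j$ in the expansion of $\prod_pg(D_p)$.
Then
\[
 Q^{-1}=\exp(n\Delta/2)\,(G_0+\dots+G_k)\qquad\text{in }R.
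\]
Now $H_n(r)=L(1)\equiv L(Q\cdot Q^{-1})$. By Lemma~\ref{lem:gamma}, the
coefficient of $r^{d-k}$ is the value of $\gamma$ on the part of degree $k$ of
$Q^{-1}$. Using \eqref{eq:shift}, we obtain the exact formula
\begin{equation}\label{eq:exact}
 c(n,k)=\sum_{j=0}^k\frac{(n/2)^{k-j}}{(k-j)!}\,\gamma(\Delta^{k-j}G_j)
 =\sum_{j=0}^k\binom{d-j}{k-j}\Bigl(\frac n2\Bigr)^{k-j}\gamma(G_j).
\end{equation}

Only now do we let $n\to\infty$. We have $\gamma(G_0)=\gamma(1)=c(n,0)$.
Since $g$ is even, $G_j=0$ for odd $j$. For even $j$, the form $G_j$ has degree
$j/2$ in the $n^2$ squares $D_p^2$, so it has at most $n^j$ monomials.
Each of its coefficients is a product of at most $j/2$ Taylor coefficients
of $g$, and is therefore $O_k(1)$. Hence \eqref{eq:bound} gives
\[
 \gamma(G_j)=O_k\bigl(n^{3j-1}c(n,0)\bigr)\qquad(1\le j\le k).
\]
The factor multiplying $\gamma(G_j)$ in \eqref{eq:exact} is at most
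$n^{3(k-j)}$. Consequently,
\[
 \frac{c(n,k)}{c(n,0)}=\binom dk\Bigl(\frac n2\Bigr)^k+O_k(n^{3k-1})
 =\frac{n^{3k}}{2^kk!}+O_k(n^{3k-1}).\qedhere
\]
\end{proof}

The same formula recovers the identity of Osserman and F.~Liu.

\begin{corollary}
For $n\ge3$, we have $c(n,1)/c(n,0)=n(n-1)^2/2$.
\end{corollary}

\begin{proof}
Take $k=1$ in \eqref{eq:exact} and use $G_1=0$.
\end{proof}

\end{document}
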